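\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{Rqs}{Remarks}

\def\EE{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\ii{{\rm i}}
\def\eps{\varepsilon}
\def\lb{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Self-decomposable laws and multivariate unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every self-decomposable law on $\rl^d$, and in particular every stable law, is $2d$-unimodal in the sense of Olshen and Savage. No symmetry is assumed. The order cannot be less than $d$, so this extends Yamazato's theorem to all dimensions up to a factor two. We also prove that every strictly $1$-stable density in the plane has exactly one critical point.
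\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>0$. Following Olshen and Savage \cite{OS}, a random vector $X$ in $\rl^d$ is called $\beta$-unimodal if there is a point $m$, its vertex, such that
\begin{equation}\label{def}
\lb\;\mapsto\;\lb^\beta\,\EE[\varphi(\lb(X-m))]\quad\mbox{is non-decreasing on }(0,+\infty)
\end{equation}
for every bounded Borel function $\varphi\ge 0$. It is enough to check this for $\varphi$ smooth with compact support. An equivalent condition is that $X-m$ has the law of $U^{1/\beta}V$, with $U$ uniform on $(0,1)$ and $V$ independent of $U$. For a $\mathcal C^1$ density $f$, the property reads
$$\la x-m,\nabla f(x)\ra\;\le\;(\beta-d)\,f(x),\qquad x\in\rl^d.$$
When $\beta=d$ it says that $f$ decreases along every ray issued from $m$. This is called star unimodality, and it is the usual unimodality if $d=1$. A bounded density is never $\beta$-unimodal with $\beta<d$. We refer to \cite{DJ} for the general theory.

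This paper deals with self-decomposable laws: for every $a\in(0,1)$, $X$ has the law of $aX$ plus an independent vector. All stable laws are of this kind. On the line, their shape is now well understood. Wolfe \cite{W1} showed that a self-decomposable law is the convolution of two unimodal laws, and hence is $2$-unimodal. Yamazato \cite{Y} then proved that it is unimodal. Simon \cite{Si} obtained the much finer bell-shape property for positive stable densities, and Kwa\'snicki \cite{Kw} obtained it for all stable densities. Bell-shaped functions were finally characterized in \cite{KS}.

In higher dimensions, the first of these steps was missing. Superlevel sets need not be convex, even in the symmetric case: the product of two standard Cauchy densities is bimodal on the line $x_1+x_2=3$. One must therefore work along rays from a well-chosen point. Kanter \cite{Ka} and Wolfe \cite{W2} showed that \emph{symmetric} stable and self-decomposable laws are mixtures of uniform laws on symmetric convex sets, so that they are star unimodal. Their argument uses a class of unimodal laws closed under convolution, and this closure is lost without symmetry. The proofs in \cite{W1,Y,Si,Kw}, for their part, rely on the order of the real line. We know of no general result in the non-symmetric case for $d\ge2$, with any finite order $\beta$. We prove the following.

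\begin{Theo}\label{T1}
Every self-decomposable law on $\rl^d$ is $2d$-unimodal.
\end{Theo}

In particular, every stable density $f$ on $\rl^d$ has a point $m$ such that
$$f(m+\lb x)\;\ge\;\lb^d f(m+x),\qquad x\in\rl^d,\; 0<\lb\le 1,$$
whatever its index and its spectral measure. For $d=1$, the order in Theorem \ref{T1} is the one given by \cite{W1}. We have not reached the order $d$, and Theorem \ref{T1} alone does not rule out several local maxima. We do rule them out for one family with no symmetry assumption.

\begin{Theo}\label{T2}
Every strictly $1$-stable density on $\rl^2$ has exactly one critical point, which is a non-degenerate maximum.
\end{Theo}

To prove Theorem \ref{T1}, we write $X$ as a sum of jumps and move all the jumps at once, in such a way that their sum has velocity $m-X$. We show that the divergence of this motion is at least $-2d$ for \emph{every} configuration of jumps. Integration by parts in the jump sizes goes back to Bismut \cite{B}. It produces the inverse of a random matrix, which is usually controlled through moments, and moments are of no help for a pointwise inequality. We correct the motion so that the small jumps entering from zero compensate all the terms where this inverse appears. The correction is built on leverage scores, which play a comparable role in Vaidya's volumetric barrier \cite{V}.

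The proof of Theorem \ref{T2} is independent and uses complex analysis. It is given in Section 3.1. Section 3.2 contains applications to concentration functions and stable heat kernels, and Section 3.3 discusses the order $d$.

\section{Proof of Theorem \ref{T1}}

We begin with two reductions.

\begin{Lemm}\label{L1}
A limit in law of $\beta$-unimodal vectors is $\beta$-unimodal.
\end{Lemm}

\proof Let $X_n\to X$ in law, with vertices $m_n$, and choose $R$ such that $\pb[|X_n|\le R]\ge 1/2$ for all $n$. Comparing $\lb=1$ and $\lb=2$ in (\ref{def}) gives $\pb[|X_n-m_n/2|\le R/2]\ge 2^{-\beta-1}$. By tightness, $\{m_n\}$ is bounded. One can then pass to the limit in (\ref{def}) along a subsequence, for smooth compactly supported $\varphi$.
\endproof

The L\'evy measure of a self-decomposable law has the form
$$\nu(B)\;=\;\int\rho(dv)\int_0^1{\bf 1}_B(sv)\,\frac{ds}{s}$$
for some measure $\rho$ on $\rl^d\setminus\{0\}$ integrating $\log(1+|v|^2)$; see Theorem 17.5 in \cite{Sa}. Restrict $\rho$ to $\{1/n\le|v|\le n\}$ and add $I/n$ to the Gaussian covariance. Suitably translated, the resulting laws converge to the original one. By Lemma \ref{L1}, it suffices to consider
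\begin{equation}\label{model}
X\;=\;Z\,+\,\sum_i s_iv_i.
\end{equation}
Here $Z$ is a centered Gaussian vector with positive definite covariance $A$, and $\{(s_i,v_i)\}$ is an independent Poisson process on $(0,1)\times\rl^d$ with intensity $s^{-1}ds\,\rho(dv)$. The measure $\rho$ is finite, with compact support in $\rl^d\setminus\{0\}$. The sum $S=\sum_i s_i$ has moments of all orders.

We next choose coordinates. Set
$$c(v)\;=\;\min\left(1,\frac{2|v|^2}{1+|v|^2}\right).$$
The following normalization is of the type introduced by Maronna \cite{M} for robust estimation of scatter.

\begin{Lemm}\label{L2}
After an invertible linear transformation of $X$, one has
\begin{equation}\label{iso}
4A\,+\int c(v)\,\frac{vv^{\sf T}}{|v|^2}\,\rho(dv)\;=\;2I.
\end{equation}
\end{Lemm}

\proof Let $\vartheta(x)=\int_0^x\min(1/y,2/(1+y))\,dy$. On positive definite matrices, consider
$$H\;\mapsto\;4\tr(AH)+\int\vartheta(\la v,Hv\ra)\,\rho(dv)-2\log\det H.$$
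This function is $\mathcal C^1$, and its sublevel sets are compact because $A$ is positive definite and $\vartheta\ge0$. At a minimum,
$$4A+\int\vartheta'(\la v,Hv\ra)\,vv^{\sf T}\rho(dv)\;=\;2H^{-1}.$$
Since $c(v)=|v|^2\vartheta'(|v|^2)$, this is (\ref{iso}) for $H^{1/2}X$.
\endproof

Property (\ref{def}) is preserved by linear maps, so we assume (\ref{iso}) from now on. To every $v\neq0$ we attach the numbers
$$c=c(v),\qquad b=1-c,\qquad \kappa=\frac1{1+b}\in[1/2,1],\qquad t=\min(1,1/|v|),$$
and the following polynomials in $s\in[0,1]$:
$$p=b+cs,\qquad\chi=\frac{1-p^2}{2c},\qquad h=tsp,\qquad\tau=ts\chi,\qquad\zeta=t\kappa\chi.$$
A prime denotes the derivative in $s$. All these functions are non-negative, and $\chi'=-p$. One has
\begin{equation}\label{id1}
s(\tau/s)'=-h,\qquad s(h/s)'=tcs,\qquad\tau(1)=0,\qquad h(1)\le1,\qquad\zeta'\le0.
\end{equation}
Considering $|v|\le1$ and $|v|\ge1$ separately, one also finds
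\begin{equation}\label{id2}
1-tb=c,\qquad \kappa\chi(0)=\frac12,\qquad t^2|v|^2\chi(0)=\frac c2\cdot
\end{equation}
The polynomials were chosen so that the next inequality holds.

\begin{Lemm}\label{L3}
For every $v\ne0$, $s\in[0,1]$ and $q\in\rl$, one has
$$tcs\,-\,(h\zeta+\tau h'-\tau\zeta')\,q\,+\,\frac\tau2\left(\frac1{|v|^2}-(\zeta+\tau')^2\right)q^2\;\ge\;0.$$
\end{Lemm}

\proof Set $J=1+\kappa$ and $x=tq$. By (\ref{id2}) and $cs=p-b$, the left-hand side equals $ts$ times
$$c\,-\,\chi\,(2Jp-b)\,x\,+\,\chi\left(\frac{\chi(0)}c-\frac{(J\chi-sp)^2}2\right)x^2.$$
Since $c>0$, it is enough to show that the discriminant is non-positive. This discriminant is $-\chi\Delta/2c$, where
\begin{eqnarray*}
\Delta&=&4(1-b^2)-(1-p^2)(2Jp-b)^2-\big(J(1-p^2)-2p(p-b)\big)^2\\
&=&4(1-b^2)-(1-p^2)\big((3J^2-4J)p^2+J^2+b^2\big)-4p^2(p-b)^2.
\end{eqnarray*}
From $0\le b\le p\le1$ we get $(p-b)^2\le p^2-b^2$, whence
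$$\Delta\;\ge\;(1-p^2)\big((2-J)(3J+2)p^2+4-J^2-5b^2\big).$$
Because $J\le2$, the last factor is smallest at $p=b$. Since $b=(1-\kappa)/\kappa$, its value there is
$$(1-\kappa)(3+\kappa)-\kappa(2+3\kappa)b^2\;=\;\frac{2(1-\kappa^2)(2\kappa-1)}{\kappa}\;\ge\;0.$$
\endproof

We can now define the motion of the jumps. An index $i$ means evaluation at $(s_i,v_i)$. Set
$$M\;=\;A+\sum_i\tau_i\,v_iv_i^{\sf T},\qquad G_{ij}=\la v_i,M^{-1}v_j\ra,\qquad q_i=G_{ii}.$$
The numbers $\tau_iq_i$ are the leverage scores mentioned in the introduction. The vertex will be
\begin{equation}\label{vertex}
m\;=\;\int t\chi(0)\,v\,\rho(dv).
\end{equation}
Define
\begin{equation}\label{theta}
\theta\;=\;M^{-1}\Big(m-Z-\sum_i(h_i+\tau_i\zeta_iq_i)\,v_i\Big),\qquad u_i=\la\theta,v_i\ra.
\end{equation}
We give $Z$ the velocity $A\theta$, and $s_i$ the velocity
$$W_i\;=\;h_i-s_i+\tau_i(u_i+\zeta_iq_i).$$
By (\ref{theta}), the resulting velocity of $X$ is
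\begin{equation}\label{lift}
A\theta+\sum_iW_iv_i\;=\;m-X.
\end{equation}
The divergence of this motion has three parts, coming respectively from the Gaussian vector, from the boundary $s=0$, and from the existing jumps:
\begin{eqnarray*}
D_{\rm g}&=&-\la\theta,Z\ra-\tr(AM^{-1}),\\
D_{\rm b}&=&\int\Big(tb-1+t\chi(0)\la\theta,v\ra+t^2\kappa\chi(0)^2\la v,M^{-1}v\ra\Big)\rho(dv),\\
D_i&=&s_i\,\partial_i(W_i/s_i),
\end{eqnarray*}
where $\partial_i=\partial/\partial s_i$. Since $M\ge A$, the $G_{ij}$ are bounded by a constant. Moreover $h_i+\tau_i\le 2s_i$, so that all the series below converge absolutely. The following estimate is the heart of the proof.

\begin{Prop}
For every value of $Z$ and every configuration with $S<+\infty$, one has
$$D\;:=\;D_{\rm g}+D_{\rm b}+\sum_iD_i\;\ge\;-2d.$$
\end{Prop}

\proof We first compute $D$. The trace of (\ref{iso}) gives $\int c\,d\rho=2d-4\tr A$. By (\ref{iso}), (\ref{id2}) and (\ref{vertex}), it follows that
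$$D_{\rm b}\;=\;-2d+4\tr A+\la\theta,m\ra+\tfrac12\tr M^{-1}-\tr(AM^{-1}).$$
From $\partial_iM=\tau_i'v_iv_i^{\sf T}$ we get $\partial_iq_j=-\tau_i'G_{ij}^2$. Differentiating (\ref{theta}) then yields
$$\partial_iu_i\;=\;-q_i\big(\tau_i'u_i+h_i'+(\tau\zeta)_i'\,q_i\big)+\tau_i'\sum_j\tau_j\zeta_jG_{ij}^3.$$
Together with (\ref{id1}), this gives
\begin{eqnarray}
D_i&=&t_ic_is_i-h_iu_i-\tau_i\tau_i'q_iu_i-(h\zeta+\tau h'-\tau\zeta')_i\,q_i\label{Di}\\
&&-\;\tau_i(2\zeta\tau'+\tau\zeta')_i\,q_i^2+\sum_j\tau_i\tau_j\tau_i'\zeta_jG_{ij}^3.\nonumber
\end{eqnarray}
Computing $\la\theta,M\theta\ra$ from (\ref{theta}), we also have
$$\la\theta,m-Z\ra-\sum_ih_iu_i\;=\;\la\theta,A\theta\ra+\sum_i\tau_i(u_i^2+\zeta_iq_iu_i).$$
Set $\omega=(\zeta+\tau')/2$ and $\eta=(\zeta-\tau')/2$. We add up and discard the non-negative terms $\la\theta,A\theta\ra$ and $-\tau_i^2\zeta_i'q_i^2$. This leaves
\begin{eqnarray}
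D+2d&\ge&4\tr A-2\tr(AM^{-1})+\tfrac12\tr M^{-1}\label{sum}\\
&&+\;\sum_i\tau_i(u_i^2+2\eta_iq_iu_i)\,+\,\sum_{i,j}\tau_i\tau_j\tau_i'\zeta_jG_{ij}^3\nonumber\\
&&+\;\sum_i\big(tcs-(h\zeta+\tau h'-\tau\zeta')q-2\tau\zeta\tau'q^2\big)_i.\nonumber
\end{eqnarray}

Consider the second line of (\ref{sum}). Its first sum is at least $-\sum_i\tau_i\eta_i^2q_i^2$. By symmetry in $(i,j)$, its second sum equals
$$\sum_{i,j}\tau_i\tau_j(\omega_i\omega_j-\eta_i\eta_j)\,G_{ij}^3.$$
The part in $\omega$ is the squared norm of the tensor $\sum_i\tau_i\omega_i(M^{-1/2}v_i)^{\otimes3}$, so it is non-negative. For the part in $\eta$, we use $|\eta_i\eta_jG_{ij}|\le(\eta_i^2q_i+\eta_j^2q_j)/2$ and
$$\sum_j\tau_jG_{ij}^2\;=\;\la M^{-1}v_i,(M-A)M^{-1}v_i\ra\;\le\;q_i,$$
which show that it is at least $-\sum_i\tau_i\eta_i^2q_i^2$. The second line is therefore at least $-2\sum_i\tau_i\eta_i^2q_i^2$.

For the first line of (\ref{sum}), the Cauchy--Schwarz inequality gives
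\begin{equation}\label{trace}
\sum_i\frac{\tau_iq_i^2}{|v_i|^2}\;\le\;\sum_i\tau_i|M^{-1}v_i|^2\;=\;\tr M^{-1}-\tr(AM^{-2}).
\end{equation}
The matrix $4I-2M^{-1}+\frac12M^{-2}$ is positive definite, so its product with $A$ has positive trace. Hence the first line is at least $\sum_i\tau_iq_i^2/(2|v_i|^2)$.

Since $2\zeta\tau'+2\eta^2=(\zeta+\tau')^2/2$, we arrive at
$$D+2d\;\ge\;\sum_i\left(tcs-(h\zeta+\tau h'-\tau\zeta')q+\frac\tau2\Big(\frac1{|v|^2}-(\zeta+\tau')^2\Big)q^2\right)_i,$$
and every term is non-negative by Lemma \ref{L3}.
\endproof

\noindent
{\bf End of the proof.} Set $Y=X-m$, and let $\varphi\ge0$ be smooth with compact support. The vector $\theta$ is affine in $Z$, with differential $-M^{-1}$. A Gaussian integration by parts gives
\begin{equation}\label{ipp1}
\EE\big[\la A\theta,\nabla\varphi(Y)\ra\big]\;=\;-\EE[D_{\rm g}\,\varphi(Y)].
\end{equation}
Let $W(s,v)$ be the velocity received by an extra point $(s,v)$ added to the configuration. The function $s\mapsto W(s,v)/s$ is smooth on $[0,1]$, and $W(1,v)\le0$ by (\ref{id1}). Because $h(0)=\tau(0)=0$, the extra point does not affect $M$ and $\theta$ in the limit $s\to0$. The value of $W(s,v)/s$ at $s=0$ is thus the integrand defining $D_{\rm b}$.

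By (\ref{theta}) and (\ref{Di}), there is a constant $C$ such that $|W_i|+|D_i|\le Cs_i(1+|Z|+S)$. The sum over $i$ of this bound is integrable, so we may apply Mecke's formula, Theorem 4.1 in \cite{LP}:
\begin{align*}
\EE\Big[\sum_i\big(D_i\,\varphi(Y)+W_i\la v_i,\nabla\varphi(Y)\ra\big)\Big]
&=\;\EE\Big[\sum_is_i\,\partial_i\Big(\frac{W_i}{s_i}\,\varphi(Y)\Big)\Big]\\
&=\;\EE\int\rho(dv)\int_0^1\frac{\partial}{\partial s}\Big(\frac{W(s,v)}s\,\varphi(Y+sv)\Big)ds\\
&\le\;-\EE[D_{\rm b}\,\varphi(Y)].
\end{align*}
Adding (\ref{ipp1}), and using (\ref{lift}) and the Proposition, we obtain
$$-\EE[\la Y,\nabla\varphi(Y)\ra]\;\le\;-\EE[D\,\varphi(Y)]\;\le\;2d\,\EE[\varphi(Y)].$$
Applied to $\varphi(\lb\,\cdot)$, this says that $\lb^{2d}\,\EE[\varphi(\lb Y)]$ has a non-negative derivative in $\lb$. Hence the vector (\ref{model}) is $2d$-unimodal, and Lemma \ref{L1} finishes the proof. \qed

\begin{Rqs}
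(a) For the vector (\ref{model}) in the coordinates (\ref{iso}), the vertex is an explicit truncated mean:
$$m\;=\;\int_{|v|\le1}\frac v{1+|v|^2}\,\rho(dv)\,+\int_{|v|>1}\frac v{2|v|}\,\rho(dv).$$

(b) The term $\frac12\tr M^{-1}$ in $D_{\rm b}$ is created by the correction $\tau_i\zeta_iq_i$. Through (\ref{trace}), it controls the configurations where $M$ is nearly singular. No inequality in the proof depends on the dimension, which enters only through the trace of (\ref{iso}).
\end{Rqs}

\section{Further results and open questions}

\subsection{Cauchy laws in the plane}
We prove Theorem \ref{T2}. The argument splits the plane into two half-planes, as Yamazato \cite{Y} splits the line. On each side it then removes one linear factor at the point where a counting function reaches the level one, in the spirit of the exponential factors in \cite{Si,Kw}. The factorization (\ref{fact}) below reflects the known fact that Cauchy laws are fixed by Dirichlet averaging; see \cite{LPi}.

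Let $X=(X_1,X_2)$ be strictly $1$-stable with density $f$, and write $\EE[e^{\ii\la\xi,X\ra}]=e^{-\psi(\xi)}$. Then $\psi(r\xi)=r\psi(\xi)$ for $r>0$, and $\re\psi>0$ outside the origin. The function $e^{-\psi}$ is H\"older continuous because $\EE[|X|^{1/2}]<+\infty$. The density $f$ is real-analytic and tends to zero at infinity with all its derivatives. It is positive, since $f(x)=4(f*f)(2x)$.

It suffices to show that the Hessian is negative definite at every critical point. Indeed, the superlevel sets of $f$ are compact, so every trajectory of $\dot x=\nabla f(x)$ then converges to a non-degenerate maximum. The basins of these maxima form an open partition of $\rl^2$, and there is only one of them. Our class of laws is invariant under translations and rotations, so we suppose $\nabla f(0)=0$ and study $\nabla^2f(0)$.

\medskip

\emph{A factorization.} Define two measures on $\rl$ by
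$$k_\pm(B)\;=\;3\,\pb[-X_1/X_2\in B,\ \pm X_2>0].$$
They have full support, and their masses satisfy $K_++K_-=3$. For $\im z\ge0$, with arguments in $[0,\pi]$, set
$$F_+(z)=\exp\Big(-\!\int\log(z-r)\,k_+(dr)\Big),\qquad F_-(z)=e^{\ii\pi K_-}\exp\Big(-\!\int\log(z-r)\,k_-(dr)\Big).$$
Since $f$ is bounded and $\pb[|X|>R]=O(1/R)$, a sector with apex $0$ and opening $\delta$ has probability $O(\delta^{1/3})$. This makes the logarithms uniformly integrable. Hence $F_\pm$ are continuous on the closed half-plane and holomorphic inside, with $F_+(z)\sim z^{-K_+}$ and $F_-(z)\sim e^{\ii\pi K_-}z^{-K_-}$ as $|z|\to+\infty$. For real $z$, one has
\begin{equation}\label{args}
\arg F_+(z)=-\pi k_+(z,+\infty),\qquad\arg F_-(z)=\pi k_-(-\infty,z).
\end{equation}
For $\xi\neq0$, the variable $\la\xi,X\ra$ is Cauchy, and its law is the harmonic measure of the upper half-plane seen from $\ii\psi(\xi)$. Therefore $\log(\ii\psi(\xi))=\EE[\log\la\xi,X\ra]$. Splitting according to the sign of $X_2$, we get, for real $z$,
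\begin{equation}\label{fact}
\ii\,\psi(1,z)^{-3}=C\,F_+(z)\overline{F_-(z)},\qquad\ii\,\psi(0,1)^{-3}=C\,e^{-\ii\pi K_-},
\end{equation}
where $C=\exp(-3\,\EE[\log|X_2|])$.

If $K_+\in(1,2]$, define $z_+$ by $k_+(z_+,+\infty)=1$. If $K_-\in(1,2]$, define $z_-$ by $k_-(-\infty,z_-)=1$. In either case, set $P_\pm(z)=(z-z_\pm)F_\pm(z)$. By (\ref{args}),
\begin{equation}\label{sign}
\im P_\pm(z)<0\qquad\mbox{for all real }z\ne z_\pm.
\end{equation}
We will use twice the identity $\re(a\bar b)=\re(ab)+2\im a\,\im b$.

\medskip

\emph{Every half-plane with $0$ on its boundary has probability less than $2/3$.} Otherwise, by continuity, one such half-plane has probability exactly $2/3$. After a rotation, $K_+=2$ and $K_-=1$. Then $\im F_->0$ on $\rl$ by (\ref{args}). Also $P_+F_-=O(|z|^{-2})$, so that $\int_\rl P_+F_-=0$ by Cauchy's theorem. Fourier inversion in the coordinates $\xi=\pm r(1,z)$, together with (\ref{fact}), gives
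$$(\partial_2-z_+\partial_1)f(0)\;=\;-\frac C{\pi^2}\re\int_\rl P_+\overline{F_-}\;=\;-\frac{2C}{\pi^2}\int_\rl\im P_+\im F_-\;>\;0.$$
This contradicts $\nabla f(0)=0$. Consequently $K_\pm\in(1,2)$ in every orthonormal frame.

\medskip

\emph{The Hessian along a ray.} For $y\ne0$ and $\eps>0$, set
$$T_\eps(y)\;=\;\int_0^\infty e^{-\eps r}\,\nabla^2f(-ry)\,dr\;=\;-\frac1{4\pi^2}\int_{\rl^2}\frac{\xi\xi^{\sf T}e^{-\psi(\xi)}}{\eps-\ii\la\xi,y\ra}\,d\xi.$$
The numerator is H\"older continuous and decays exponentially. By Plemelj's formula, $T_\eps(y)$ has a limit $T(y)$ as $\eps\to0$, and $|y|\,T_\eps(y)$ is bounded uniformly in $(\eps,y)$. Integrating along the ray gives $T(y)y=\nabla f(0)=0$.

We claim that the other eigenvalue of $T(y)$ is negative. By rotation and scaling we may take $y=(1,0)$. Then $T_{11}=T_{12}=0$, so that in computing $T_{22}$ we may replace $\xi_2^2$ by $(\xi_2-z_+\xi_1)(\xi_2-z_-\xi_1)$. The kernel $(\eps-\ii\xi_1)^{-1}$ tends to $\pi\delta_0(\xi_1)+\ii\,{\rm p.v.}(1/\xi_1)$. The principal value converges absolutely after symmetrization in $\xi_1$, so it can be computed on the sets $\{|\xi_2|\le L|\xi_1|\}$ with $L\to+\infty$. By (\ref{fact}),
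\begin{eqnarray*}
-\pi^2T_{22}&=&\pi\re\psi(0,1)^{-3}+\lim_{L\to+\infty}\re\int_{-L}^L(z-z_+)(z-z_-)\,\ii\,\psi(1,z)^{-3}dz\\
&=&C\Big(-\pi\sin(\pi K_-)+\lim_{L\to+\infty}\re\int_{-L}^LP_+\overline{P_-}\Big).
\end{eqnarray*}
Now $P_+P_-\sim e^{\ii\pi K_-}/z$ at infinity. By Cauchy's theorem, $\int_{-L}^LP_+P_-$ tends to $-\ii\pi e^{\ii\pi K_-}$, whose real part is $\pi\sin(\pi K_-)$. The two sines cancel, and (\ref{sign}) yields
$$T_{22}\;=\;-\frac{2C}{\pi^2}\int_\rl\im P_+\im P_-\;<\;0.$$

\medskip

\emph{Conclusion.} Strict stability gives $\EE[f(x-rX)]=(1+r)^{-2}f(x/(1+r))$ for $r\ge0$. Hence $\EE[\nabla^2f(-rX)]=(1+r)^{-4}\,\nabla^2f(0)$. We integrate against $e^{-\eps r}dr$ and let $\eps\to0$. Since $\EE[|X|^{-1}]<+\infty$, dominated convergence shows that
$$\nabla^2f(0)\;=\;3\,\EE[T(X)].$$
Each $T(y)$ is negative semi-definite with kernel $\rl y$, and $X$ has a density. So $\nabla^2f(0)$ is negative definite. \qed

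\subsection{Concentration functions and stable semigroups}
Theorem \ref{T1} has two consequences in which the constants do not depend on the L\'evy measure.

\begin{Coro}
{\rm (a)} If $X$ is self-decomposable on $\rl^d$, then for every Borel set $B$ and every $\lb\ge1$,
$$\sup_x\,\pb[X\in x+\lb B]\;\le\;\lb^{2d}\,\sup_x\,\pb[X\in x+B].$$
{\rm (b)} Let $\{X_t,\,t\ge0\}$ be an $\alpha$-stable L\'evy process in $\rl^d$ with densities $p_t$. There are points $m_t$ such that
$$t\;\mapsto\;t^{2d/\alpha}\,p_t(m_t+x)$$
is non-decreasing on $(0,+\infty)$ for every $x\in\rl^d$. In the strictly stable case, $m_t=t^{1/\alpha}m_1$.
\end{Coro}

\proof Let $m$ be a vertex of $X$. By (\ref{def}), $\pb[X-m\in\lb B']\le\lb^{2d}\,\pb[X-m\in B']$ for every translate $B'$ of $B$. This gives (a). For (b), let $m_1$ be a vertex of $X_1$. By stability, there are points $m_t$ such that $X_t-m_t$ has the law of $t^{1/\alpha}(X_1-m_1)$. It remains to apply (\ref{def}) with $\lb=t^{1/\alpha}$ and to use the continuity of $p_t$.
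\endproof

No convexity or regularity of $B$ is needed in (a). Part (b) is a one-sided bound of Li--Yau type: in the moving frame, the logarithmic time derivative of the heat kernel is at least $-2d/(\alpha t)$. The factor $2d$ cannot be replaced by anything smaller than $d$, because $\max p_t$ is proportional to $t^{-d/\alpha}$.

\subsection{Star unimodality}
The results above, together with those of \cite{Y,W2}, suggest the following.

\begin{Conj}
Every self-decomposable law on $\rl^d$ is $d$-unimodal.
\end{Conj}

For $\beta=d$ the vertex has to be a point where the density is maximal, and no formula for the mode is known even on the line. We therefore do not expect a better choice of polynomials in Section 2 to be enough, since the method produces an explicit vertex such as (\ref{vertex}).

A weaker question is whether every stable density has only one critical point on the set where it is positive. The proof of Theorem \ref{T2} does not need to locate the mode. It uses the plane for the factorization (\ref{fact}), and it uses $\alpha=1$ because only then is strict stability preserved by translations. For non-symmetric laws with $\alpha\ne1$, we do not know the answer even when $d=2$.

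\end{document}
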